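# A short telescoping proof of the Schlosser–Zhou truncations of Jacobi's triple product

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schlosser and Zhou expanded the normalized truncations of Jacobi's triple product in series with visibly non-negative coefficients. Their proof rests on a partial theta transformation of Schilling and Warnaar. We give a one-page proof whose only input is the finite $q$-binomial theorem. It reads off a coefficient in each of two finite telescoping sums, and it yields a stronger, finite form of the theorem. We also give short proofs of their two companion theorems, for the $q$-Gauss and very-well-poised ${}_5\phi_5$ sums.

## 1. Introduction

Let $0<|q|<1$. Write $(a)_n=\prod_{0\le i<n}(1-aq^i)$ and $(a,b,\dots)_n=(a)_n(b)_n\cdots$, with the usual convention $1/(a)_{-1}=1-a/q$. Put ${M\brack i}=(q)_M/((q)_i(q)_{M-i})$ for $0\le i\le M$, and ${M\brack i}=0$ otherwise. Parameters are assumed to avoid the poles of the identity in question.

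The main theorem of Schlosser and Zhou is the following.

**Theorem 1** ([SZ, Theorem 1.1]). *For every integer $k\ge1$,*

$$
\begin{aligned}
&\frac{(-1)^{k-1}}{(z,q/z,q)_\infty}\sum_{0\le n<k}(-1)^nq^{\binom{n+1}2}z^{-n}(1-z^{2n+1})-(-1)^{k-1}\\
&\quad=\sum_{n\ge k}\frac{z^{-k}(1+z)q^{n+\binom k2}}{(qz,q/z)_n}{2n-1\brack n-k}
+\frac{1-z^{2k-1}}{1-z}\sum_{n\ge k}\frac{z^{2-k}q^{n+\binom k2}}{(q)_{n-k}(qz)_n(q/z)_\infty},
\end{aligned}\tag{1}
$$

*and*

$$
\begin{aligned}
&\frac{(-1)^{k-1}}{(qz,q/z,q)_\infty}\sum_{-k<n<k}(-1)^nq^{\binom n2}z^n-(-1)^{k-1}(1-z)\\
&\quad=\sum_{n\ge k}\frac{z^{-k}q^{n+\binom k2}}{(q)_{n-k}(q/z)_n(qz)_\infty}
+\sum_{n\ge k}\frac{z^kq^{n-k+\binom k2}}{(q)_{n-k}(qz)_{n-1}(q/z)_\infty}.
\end{aligned}\tag{2}
$$

### Previous work

Identity (1) implies the positivity conjectured by Andrews and Merca [AM] and by Guo and Zeng [GZ]. That conjecture was first proved by Mao [Mao] and Yee [Y], and Wang and Yee [WY] reproved it with a different expansion. Recently Ding and Sun [DS] and Zhou [Z] showed that the tail remains non-negative without the factor $1/(q)_\infty$. These works prove inequalities or other expansions, rather than (1) and (2).

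The only proof of Theorem 1 that I know is the original one. It combines Jacobi's triple product identity with the Schilling–Warnaar transformation [SW, Lemma 4.3], which it quotes:

$$
\sum_{n\ge1}(-1)^nq^{\binom n2}(u^n-v^n)=(v-u)(q,qu,qv)_\infty\sum_{n\ge0}\frac{(uvq^n)_n\,q^n}{(q,qu,qv)_n}.\tag{SW}
$$

This transformation contains the difficulty. There are several later routes to it.

- Berkovich [B] derives it from Warnaar's formula [W] for a sum of two partial theta functions. He uses either the nonterminating Sears–Carlitz transformation, or a contiguous relation and an iterated $q$-difference equation. Warnaar's formula has in turn been reproved by Andrews and Warnaar [AW] from a product formula, and by Chen and Xia [CX] by a $q$-WZ method.
- Wang and Ma [WM] multiply two nonterminating expansions and apply Heine's second transformation to the inner sum. They then split and antisymmetrize the result.
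- According to [WM], Ma [Ma] treats this family of identities by his "$t$-coefficient method".

### What is new

We prove Theorem 1 without (SW) or any other transformation formula, and without assuming the triple product identity. The only input is the finite $q$-binomial theorem [A, Theorem 3.3],
$$(-y)_M=\sum_i q^{\binom i2}{M\brack i}y^i.$$
All sums are finite until a final termwise limit. The argument therefore proves the following refinement, which I have not seen elsewhere.

**Theorem 2.** *Let $N\ge k\ge1$. For integers $j$ and $r\ge0$ put*

$$
c_j=\frac{q^{\binom j2}}{(qz,q/z)_N}{2N+1\brack N+j},
$$

$$
A_r(z)=\sum_{n=r}^N\frac{q^{n+\binom r2}}{(qz)_n(q/z)_N}{N+n\brack n-r},\qquad
B_k=\sum_{n=k}^N\frac{q^{n+\binom k2}}{(qz,q/z)_n}{2n-1\brack n-k}.
$$

*Then*

$$
(-1)^k\Big(1-z-\sum_{-k<j\le k}c_j(-z)^j\Big)=z^{-k}(1-z^2)B_k+z^{2-k}(1-z^{2k-1})A_k(z),\tag{3}
$$

$$
(-1)^k\Big(1-z-\sum_{-k<j<k}c_j(-z)^j\Big)=z^{-k}A_k(1/z)+z^kA_{k-1}(z).\tag{4}
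$$

The idea is that the tails of a Laurent polynomial $F$, evaluated at $-z$, are the coefficients of $F(x)/(x+z)$. When $F$ is a product, this quotient can be expanded by telescoping. Removing one factor at a time gives $A_r$, and removing two at a time gives $B_k$.

The ingredients are classical: synthetic division, Euler's telescoping lemma (see [Bh]), and the Cauchy–Gauss finite form of the triple product. I claim no priority for coefficient extraction as such (compare [Ma]). The rearrangement in Step 3 below is the one used in [SZ].

## 2. Proof of Theorems 1 and 2

Take $M=m+n$, $y=xq^{-m}$ and $i=m+j$ in the finite $q$-binomial theorem. After multiplication by $x^{-m}q^{\binom{m+1}2}$, it reads

$$
P_{m,n}(x):=(-q/x)_m(-x)_n=\sum_j q^{\binom j2}{m+n\brack n-j}x^j.\tag{5}
$$

In particular,
$$F(x):=\frac{P_{N,N+1}(x)}{(qz,q/z)_N}=\sum_jc_jx^j .$$
Directly from the definitions, $F(-z)=1-z$ and $c_j=c_{1-j}$, and $F$ is unchanged by $z\mapsto1/z$.

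We expand rational functions of $x$ in descending powers of $x$. The symbol $O(x^d)$ denotes a series with no exponent above $d$. Since $1/(x+z)=\sum_{i\ge0}(-z)^ix^{-i-1}$, we have

$$
[x^r]\,\frac{F(x)}{x+z}=\sum_{i\ge0}c_{r+1+i}(-z)^i.\tag{6}
$$

**Step 1: one factor at a time.** Since $(1+xq^n)-(1-zq^n)=q^n(x+z)$,

$$
\frac{P_{N,n+1}(x)}{(qz)_n}-\frac{P_{N,n}(x)}{(qz)_{n-1}}=(x+z)\,\frac{q^nP_{N,n}(x)}{(qz)_n}.
$$

Sum over $0\le n\le N$ and divide by $(x+z)(q/z)_N$. The lower boundary term $(1-z)P_{N,0}(x)$ has no positive powers of $x$, so

$$
\frac{F(x)}{x+z}=\sum_{n=0}^N\frac{q^nP_{N,n}(x)}{(qz)_n(q/z)_N}+O(x^{-1}).
$$

By (5), the coefficient of $x^r$ is

$$
[x^r]\,\frac{F(x)}{x+z}=A_r(z)\qquad(r\ge0).\tag{7}
$$

**Step 2: two factors at a time.** Put $w=x+x^{-1}+z+z^{-1}$. Since $(1+xq^n)(1+q^n/x)-(1-zq^n)(1-q^n/z)=q^nw$,

$$
\frac{P_{n,n+1}(x)}{(qz,q/z)_n}-\frac{P_{n-1,n}(x)}{(qz,q/z)_{n-1}}=w\,\frac{q^nP_{n-1,n}(x)}{(qz,q/z)_n}.
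$$

Sum over $1\le n\le N$ and divide by $w$. The lower boundary term is $P_{0,1}(x)=1+x$, so

$$
\frac{F(x)}{w}=\sum_{n=1}^N\frac{q^nP_{n-1,n}(x)}{(qz,q/z)_n}+O(x^0).
$$

As $k\ge1$, (5) shows that the coefficient of $x^k$ is $B_k$. Now $w=(x+z)(x+1/z)/x$, so
$$\frac{1-z^2}{w}=\frac1{x+1/z}-\frac{z^2}{x+z}.$$
Multiply by $F(x)$, take the coefficient of $x^k$, and use (7) at $1/z$ and at $z$:

$$
(1-z^2)B_k=A_k(1/z)-z^2A_k(z).\tag{8}
$$

**Step 3: add the two tails.** By (6), (7) and $c_j=c_{1-j}$, the tails of the sum $\sum_jc_j(-z)^j=1-z$ are

$$
\sum_{j>r}c_j(-z)^j=(-z)^{r+1}A_r(z),\qquad
\sum_{j\le-k}c_j(-z)^j=(-z)^{-k}A_k(1/z).
$$

Taking $r=k-1$ gives (4). Taking $r=k$ shows that the left side of (3) equals

$$
z^{-k}A_k(1/z)-z^{k+1}A_k(z)=z^{-k}\big(A_k(1/z)-z^2A_k(z)\big)+z^{2-k}(1-z^{2k-1})A_k(z).
$$

By (8), this is the right side of (3). Theorem 2 is proved. ∎

**Step 4: let $N\to\infty$.** For fixed $j$ and fixed $n\ge r$,
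$$c_j\to\frac{q^{\binom j2}}{(qz,q/z,q)_\infty},\qquad {N+n\brack n-r}\to\frac1{(q)_{n-r}}.$$
The products $(q)_n$, $(qz)_n$ and $(q/z)_n$ are bounded away from $0$ and $\infty$. Hence the $n$th terms of $A_r(z^{\pm1})$ and $B_k$ are at most $C|q|^n$ in modulus, with $C$ independent of $n$ and $N$. We may therefore pass to the limit termwise.

In (3), pair the terms $j=-n$ and $j=n+1$ and divide by $1-z$. The limit is (1).

In (4), replace $n$ by $n-1$ in $A_{k-1}(z)$ and use $n-1+\binom{k-1}2=n-k+\binom k2$. The limit is (2). Theorem 1 is proved. ∎

**Remark.** The transformation (SW) now follows as a by-product. By (6) and (7), the limit of (8) is (SW) at $u=q^k/z$, $v=q^kz$, up to a common factor and the shift $n\mapsto n+k$. Both sides of (SW) are entire in $u$ and $v$. For fixed generic $u$ they agree at the points $v=q^{2k}/u$, which accumulate at $0$. Hence they agree everywhere.

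## 3. The two companion theorems

This section is independent of Section 2. Schlosser and Zhou derive their other two theorems from a limiting case of Watson's ${}_8\phi_7$ transformation, together with the $q$-Gauss and ${}_5\phi_5$ summations. Telescoping in the manner of Wilf and Zeilberger [WZ] removes all three inputs. (For related recurrence proofs of truncated pentagonal identities, see [C].) We need only the $q$-binomial series [A, Theorem 2.1]:

$$
\frac{(\alpha y)_\infty}{(y)_\infty}=\sum_{i\ge0}\frac{(\alpha)_i}{(q)_i}y^i\qquad(|y|<1).\tag{9}
$$

Fix $k\ge1$ and put

$$
W_{h,\ell}=\frac1{(q)_{h+\ell+k}}{h+\ell+k-1\brack k-1}{h+\ell\brack \ell}
=\frac1{(q)_{k-1}(q)_h(q)_\ell\,(1-q^{h+\ell+k})}.
$$

We state the results with $(a,b,z)$ in place of the $(-a,-b,-z)$ of [SZ].

**Theorem 3** ([SZ, Theorems 1.4 and 1.6]). *As power series in $z$, and so in particular for $|az|,|bz|<1$,*

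$$
1-\frac{(abz,z)_\infty}{(az,bz)_\infty}\sum_{n=0}^{k-1}\frac{(a,b)_nz^n}{(abz,q)_n}
=(a)_k\sum_{h,\ell\ge0}W_{h,\ell}\,(b)_{\ell+k}(q/b)_h\,a^\ell b^hz^{h+\ell+k},\tag{10}
$$

$$
\begin{aligned}
&1-\frac{(abz,qz)_\infty}{(az,bz)_\infty}\sum_{n=0}^{k-1}\frac{(1-azq^{2n})(q/b,a,az)_n}{(abz,qz,q)_n}q^{\binom n2}(-bz)^n\\
&\qquad=(-1)^kq^{\binom k2}(a)_k\sum_{h,\ell\ge0}W_{h,\ell}\,(b)_h(q/b)_{\ell+k}(aq^kz)^h(bz)^{\ell+k}.
\end{aligned}\tag{11}
$$

*Proof.* Write either left side as $R(z)=1-\sum_{n=0}^{k-1}f_n(z)$, where $f_n$ is the $n$th summand times the infinite product. Note that $R(0)=0$. In each case we give functions $g_n$ with $g_0=0$ and

$$
f_n(qz)-g_{n+1}(z)=f_n(z)-g_n(z).\tag{12}
$$

Summing (12) over $0\le n<k$ gives $R(z)-R(qz)=g_k(z)$. Hence

$$
[z^m]R(z)=\frac{[z^m]g_k(z)}{1-q^m}\qquad(m\ge1).\tag{13}
$$

Below we write $t=q^n$.

*Identity (10).* Take

$$
g_n(z)=\frac{(a,b)_nz^n}{(q)_{n-1}}\cdot\frac{(abzq^n)_\infty}{(az)_\infty}\cdot\frac{(qz)_\infty}{(bz)_\infty}=\frac{1-t}{1-z}\,f_n(z).
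$$

After cancelling the common factor $f_n(z)/((1-z)(1-abzt))$, equation (12) becomes

$$
t(1-az)(1-bz)-z(1-at)(1-bt)=(t-z)(1-abzt),
$$

which holds on expanding. By (9),

$$
g_k(z)=\frac{(a)_k}{(q)_{k-1}}\sum_{h,\ell\ge0}\frac{(b)_{\ell+k}(q/b)_h}{(q)_h(q)_\ell}\,a^\ell b^hz^{h+\ell+k},
$$

and (13) gives (10).

*Identity (11).* Take

$$
g_n(z)=\frac{(q/b,a)_nq^{\binom n2}(-bz)^n}{(q)_{n-1}}\cdot\frac{(abzq^n)_\infty}{(azq^n)_\infty}\cdot\frac{(zq^{n+1})_\infty}{(bz)_\infty}=\frac{1-t}{1-azt^2}\,f_n(z).
$$

After cancelling the common factor
$$\frac{t(1-azt)\,f_n(z)}{(1-azt^2)(1-abzt)(1-qzt)},$$
equation (12) becomes

$$
(1-aqzt^2)(1-bz)+z(b-qt)(1-at)=(1-abzt)(1-qzt),
$$

which again holds on expanding. By (9),

$$
g_k(z)=\frac{(-1)^kq^{\binom k2}(a)_k}{(q)_{k-1}}\sum_{h,\ell\ge0}\frac{(b)_h(q/b)_{\ell+k}}{(q)_h(q)_\ell}\,(aq^kz)^h(bz)^{\ell+k},
$$

and (13) gives (11). ∎

## References

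[A] G. E. Andrews, *The Theory of Partitions*, Addison-Wesley, 1976.

[AM] G. E. Andrews and M. Merca, The truncated pentagonal number theorem, *J. Combin. Theory Ser. A* 119 (2012), 1639–1643.

[AW] G. E. Andrews and S. O. Warnaar, The product of partial theta functions, *Adv. Appl. Math.* 39 (2007), 116–120.

[B] A. Berkovich, On the difference of partial theta functions, arXiv:0712.4087.

[Bh] G. Bhatnagar, In praise of an elementary identity of Euler, arXiv:1102.0659.

[C] J. M. Campbell, Extensions of the truncated pentagonal number theorem, arXiv:2504.04697.

[CX] W. Y. C. Chen and E. X. W. Xia, The $q$-WZ method for infinite series, arXiv:0806.2491.

[DS] Ding and Sun, A combinatorial proof for the positivity of the normalized Jacobi triple product tails, arXiv:2606.27507.

[GZ] V. J. W. Guo and J. Zeng, Two truncated identities of Gauss, *J. Combin. Theory Ser. A* 120 (2013), 700–707.

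[Ma] X. Ma, The $t$-coefficient method to partial theta function identities and Ramanujan's ${}_1\psi_1$ summation formula, *J. Math. Anal. Appl.* 396 (2012), 844–854.

[Mao] R. Mao, Proofs of two conjectures on truncated series, *J. Combin. Theory Ser. A* 130 (2015), 15–25.

[SW] A. Schilling and S. O. Warnaar, Conjugate Bailey pairs, *Contemp. Math.* 297 (2002), 227–255; arXiv:math/9906092.

[SZ] M. J. Schlosser and N. H. Zhou, Expansions of averaged truncations of basic hypergeometric series, *Proc. Amer. Math. Soc.* 152 (2024), 4659–4673; arXiv:2307.10821.

[W] S. O. Warnaar, Partial theta functions. I. Beyond the lost notebook, arXiv:math/0105002.

[WM] J. Wang and X. Ma, On the Andrews–Warnaar identities for partial theta functions, *Adv. Appl. Math.* 97 (2018); arXiv:1709.07389.

[WY] C. Wang and A. J. Yee, Truncated Jacobi triple product series, *J. Combin. Theory Ser. A* 166 (2019), 382–392.

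[WZ] H. S. Wilf and D. Zeilberger, Rational functions certify combinatorial identities, *J. Amer. Math. Soc.* 3 (1990), 147–158.

[Y] A. J. Yee, A truncated Jacobi triple product theorem, *J. Combin. Theory Ser. A* 130 (2015), 1–14.

[Z] N. H. Zhou, Positivity and tails of Jacobi theta series, arXiv:2607.10968.
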